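\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{mdframed}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\mmax}{m_{\max}}
\newcommand{\mmid}{m_{\rm mid}}
\newcommand{\mmin}{m_{\min}}

\begin{document}

\title{All Fermion Masses and Mixings from Three-Point Couplings\\ in String Theory with Dirac Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three-point couplings alone can reproduce exactly the twelve fermion masses and the CKM and PMNS matrices, with both CP phases, in supersymmetric Pati-Salam models on the type IIA $\T^6/(\Z_2\times\Z_2)$ orientifold with Dirac neutrinos. The best previous fit used twelve Higgs pairs, four-point couplings and a free normalization of the neutrino masses. With twelve pairs we remove both the four-point couplings and the free normalization. If the normalization is kept, nine pairs suffice, although twelve were thought to be necessary. Both mass orderings and an arbitrarily small lightest neutrino mass can be realized.
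\end{abstract}

\maketitle

\textbf{Introduction} -- With Dirac neutrinos, the flavor sector of the Standard Model (SM) has twenty observables: twelve masses, six angles and two phases. In type IIA string theory, quarks and leptons can live at the intersections of D6-branes \cite{Aldazabal}. Their Yukawa couplings are then sums over triangular world-sheets, which on a torus add up to theta functions \cite{Cremades}. One can therefore ask whether a given compactification is able to produce the observed flavor data.

Three-family supersymmetric Pati-Salam models on $\T^6/(\Z_2\times\Z_2)$ were constructed in ref.~\cite{Cvetic} and enumerated in ref.~\cite{He}. Their main difficulty is that quarks and leptons share the same Higgs vacuum expectation values (VEVs). In a model with six Higgs pairs, refs.~\cite{Chen1,Chen2} fitted the quarks and the tau, and used four-point functions for the electron and the muon. Mayes \cite{Mayes} separated the quark and lepton branes by half a period and obtained the charged-fermion masses, an approximate CKM matrix and seesaw neutrinos. For numerical seesaw fits in other compactifications, see refs.~\cite{Hoshiya,Heterotic}.

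The closest work is that of Sabir, Mansha, Li and Wang \cite{Letter,Landscape}, who surveyed the whole landscape for Dirac neutrinos. They concluded that at least twelve Higgs pairs are needed, that the PMNS matrix requires four-point couplings, and that only two models succeed. Their neutrino matrix is multiplied by a free constant, which lowers it from the top mass to the meV scale. They obtained the spectrum $(50.6,\,10.6,\,6.2)$~meV.

\medskip
\textbf{Neutrino-sector} -- Let $\mmin\le\mmid\le\mmax$ be the neutrino masses, in normal ordering (NO) or inverted ordering (IO), and put $\Delta=\mmax^2-\mmin^2$. The global fit \cite{NuFIT} lies inside the windows
\begin{equation}\label{eq:osc}
\begin{gathered}
0.27\le\sin^2\theta_{12}\le0.35,\qquad 0.4\le\sin^2\theta_{23}\le0.6,\qquad \sin^2\theta_{13}\le0.025,\\
0.026\le\Delta m^2_{21}/\Delta\le0.034,\qquad \Delta\ge2400~{\rm meV}^2 .
\end{gathered}
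\end{equation}
The lightest mass is unknown. Swampland arguments suggest $\mmin\lesssim7.7$~meV for Dirac neutrinos in NO \cite{Ibanez}. Within $\Lambda$CDM, DESI DR2 and CMB data give $\sum m_i<64$~meV \cite{DESI}, which is below the $67.4$~meV of ref.~\cite{Letter}. We therefore leave $\mmin$, the ordering and the CP phase free.

Write $U$ for the PMNS matrix and $D_\nu$ for the diagonal mass matrix. Only the following properties will be used, and only for nine Higgs pairs:
\begin{equation}\label{eq:N}
\mmid\ge0.16\,\mmax,\qquad |U_{\mu k}|\ge0.2\ \ (k=1,2,3),\qquad
|(UD_\nu^2U^\dagger)_{\mu\tau}|\ge0.44\,\Delta,\qquad \Delta\ge\tfrac12\mmax^2 .
\end{equation}
They follow from \eqref{eq:osc} for either ordering, any CP phase and $0\le\mmin\le48$~meV. Indeed, $\mmid^2/\mmax^2\ge0.026$. The weakest bound on the $\mu$ row is $|U_{\mu1}|\ge s_{12}c_{23}-c_{12}s_{23}s_{13}>0.22$. The $\mu\tau$ entry has modulus at least $c_{13}^2s_{23}c_{23}\Delta-\frac12\Delta m_{21}^2>0.46\,\Delta$.

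\begin{table}[h]
\caption{Wrapping numbers $(n^1,l^1)\times(n^2,l^2)\times(n^3,l^3)$ of two models from the landscape \cite{He,Landscape}. The third torus is tilted. The tadpole sums and the supersymmetric complex structures $x$ follow the conventions of ref.~\cite{Cvetic}. The twelve-Higgs model is Model 22 of ref.~\cite{Letter}.}\label{tab:models}
\begin{tabular}{|c|c|c|}
\hline
 & $n_H=12$ & $n_H=9$\\ \hline\hline
$a$ ($N=8$) & $(1,-1)\times(1,0)\times(1,1)$ & $(1,-1)\times(1,0)\times(1,1)$\\
$b$ ($N=4$) & $(-2,5)\times(0,1)\times(-1,1)$ & $(-1,4)\times(0,1)\times(-1,1)$\\
$c$ ($N=4$) & $(2,1)\times(1,1)\times(1,-1)$ & $(2,1)\times(1,1)\times(1,-1)$\\ \hline
$\sum N\,(A,B,C,D)$ & $(-16,-16,-12,-16)$ & $(-16,-12,-12,-12)$\\
filler branes & $\USp(2)$ & $\USp(2)^3$\\
$x_A:x_B:x_C:x_D$ & $2:12:5:12$ & $1:9:4:9$\\ \hline
\end{tabular}
\end{table}

\textbf{The Pati-Salam models} -- In this letter we show that all twenty observables can be matched exactly by three-point couplings. With twelve Higgs pairs, one normalization serves for all fermions. With nine pairs we keep the free neutrino normalization of ref.~\cite{Letter}. We work in the setting of that reference: the Higgs VEVs are free complex numbers, and the brane positions and K\"ahler moduli are free real numbers.

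The stacks $a,b,c$ carry $\SU(4)_C$, $\SU(2)_L$ and $\SU(2)_R$. The $n_H$ Higgs pairs come from the $\mathcal N=2$ sector between $b$ and $c$. We use only the fact that all multiplicities arise on one torus, where
\begin{equation}\label{eq:I}
|I_{ab}^{(1)}|=|I_{ca}^{(1)}|=3,\qquad |I_{bc}^{(1)}|=n_H\in\{9,12\}.
\end{equation}
The results thus hold for the models of table~\ref{tab:models}, for their duals under $b\leftrightarrow c$, and for any other model obeying \eqref{eq:I}. The stack $a$ splits into quark and lepton branes, and $c$ splits into up-type and down-type branes.

\medskip
\textbf{Yukawa Couplings} -- The only couplings we use are
\begin{equation}
\mathcal W_3=Y^u_{ijk}Q_iU^c_jH^u_k+Y^\nu_{ijk}L_iN^c_jH^u_k+Y^d_{ijk}Q_iD^c_jH^d_k+Y^e_{ijk}L_iE^c_jH^d_k .
\end{equation}
A triangle of area $A$ contributes $e^{-A/2\pi\alpha'}$ \cite{Cremades}. Choose a lattice basis of the first torus in which $a=(1,0)$, $b=(r_b,3)$ and $c=(-r_c,3)$, with $r_b+r_c=n_H/3$. Neither $r_b$ nor $r_c$ is divisible by 3, and a shear changes $(r_b,r_c)$ by $(3,-3)$. So we may take $(r_b,r_c)=(2,2)$ for $n_H=12$, and $(1,2)$ or $(2,1)$ for $n_H=9$.

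On the covering plane the branes are the lines $y\in\Z$, $3x-r_by=i$ and $3x+r_cy=j+s$. Here $i,j\in\Z$, and $s$ is the relative displacement. Put $k=j-i$. The triangle with base on $y=0$ covers a fraction $(k+s)^2/2n_H$ of the torus area $4\pi^2J$. Its fermion vertices are $i$ and $j$ mod 3. Its Higgs vertex is $(i,j)$ modulo $(3,3)$ and $(-r_b,r_c)$, which is labelled by $k+\gamma i$ mod $n_H$ with $\gamma=-4,\,3,\,-3$ in the three cases. The mass matrices are therefore
\begin{equation}\label{eq:M}
(M_f)_{ij}=h_f\sum_{k\equiv j-i\ ({\rm mod}\ 3)}q^{(k+s_f)^2}\,v^f_{k+\gamma i},
\qquad q=e^{-\pi\kappa/n_H^2},\qquad \kappa=\frac{n_HJ}{\alpha'} .
\end{equation}
The VEVs are shared, $v^\nu=v^u$ and $v^e=v^d$. Brane splitting imposes $s_u-s_d=s_\nu-s_e$ \cite{Mayes}. The flavor-blind factor $h_f$ contains the quantum prefactor and the contribution of the other two tori. It is the same for all $f$ when the stacks are split only on the first torus. For $n_H=12$, eq.~\eqref{eq:M} is eq.~(16) of ref.~\cite{Letter}, with $\epsilon=s/12$ and relabelled VEVs.

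Let $D_f$ be the diagonal mass matrices and $V$ the CKM matrix. By an \emph{exact fit} we mean that, for some unitary $U_u$ and $U_e$,
\begin{equation}\label{eq:fit}
\begin{aligned}
M_uM_u^\dagger&=U_uD_u^2U_u^\dagger, &\qquad M_dM_d^\dagger&=H_d\equiv U_uVD_d^2V^\dagger U_u^\dagger,\\
M_eM_e^\dagger&=U_eD_e^2U_e^\dagger, & M_\nu M_\nu^\dagger&=H_\nu\equiv U_eUD_\nu^2U^\dagger U_e^\dagger .
\end{aligned}
\end{equation}
Refs.~\cite{Letter,Landscape} ask for Hermitian $M_u,M_e$ and diagonal $M_d,M_\nu$. Experiment requires only \eqref{eq:fit}, and this extra freedom is what we exploit.

We allow any data with positive charged-fermion masses in the ranges
\begin{equation}\label{eq:A}
\begin{gathered}
m_u\le0.003\,m_c,\quad 0.002\le m_c/m_t\le0.008,\qquad
m_d\le0.0012\,m_b,\quad 0.015\le m_s/m_b\le0.023,\\
m_e\le0.005\,m_\mu,\quad 0.05\le m_\mu/m_\tau\le0.06,\qquad m_b\le40\,m_\mu,\qquad \mmax\le10^{-6}m_t,\\
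|V_{us}|\le0.23,\qquad |V_{cb}|\le0.048,\qquad 0.003\le|V_{ub}|\le0.0045 .
\end{gathered}
\end{equation}
These ranges contain the PDG values \cite{PDG},\footnote{The lepton mass ratios printed in ref.~\cite{Letter} correspond to $m_\tau=0.178$~GeV. Our ranges refer to the physical value, $1.777$~GeV.} the running values at $M_Z$, and the MSSM values at the unification scale for moderate $\tan\beta$ and small threshold corrections \cite{Antusch}. For nine Higgs pairs we also assume
\begin{equation}\label{eq:B}
m_b\le15\,m_\mu,\qquad m_\tau\le2\,m_b .
\end{equation}
This fails at low energy. It holds at the unification scale, where \eqref{eq:M} applies and where $m_\tau/m_b\simeq1.3$ and $m_b/m_\mu\simeq13$ \cite{Antusch}.

\medskip
\textbf{Three-Point Mass Matrices} -- Because the VEVs are shared, \eqref{eq:M} amounts to linear relations between a quark matrix and a lepton matrix. We first build families of matrices that satisfy \eqref{eq:fit} identically. We then solve the linear relations by Brouwer's theorem: a continuous map from a compact convex subset of $\mathbb R^N$ to itself has a fixed point.

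\emph{Nearly diagonal matrices.} Take masses $0<m_1<m_2<m_3$ and parameters $p=(f,g,\lambda,\rho)$. Here $f,g\in\mathbb C$ obey $|f|+|g|<m_2-m_1$, and $\lambda,\rho\in\mathbb C^2$ have norm less than one. Define
\begin{equation}
\begin{gathered}
P=m_1m_2+fg,\qquad \Sigma=m_1^2+m_2^2-|f|^2-|g|^2,\\
B=\begin{pmatrix}P/y&f\\ g&y\end{pmatrix},\qquad
y=\Big[\tfrac12\big(\Sigma+\sqrt{\Sigma^2-4|P|^2}\,\big)\Big]^{1/2}.
\end{gathered}
\end{equation}
This is well defined and continuous, since $\Sigma-2|P|\ge(m_2-m_1)^2-(|f|+|g|)^2>0$. We have $\det B=m_1m_2$ and ${\rm tr}\,BB^\dagger=m_1^2+m_2^2$, so $B$ has singular values $m_1,m_2$. With $c_\lambda=\sqrt{1-|\lambda|^2}$ and $N_\lambda=1-\lambda\lambda^\dagger/(1+c_\lambda)$, put
\begin{equation}
L(\lambda)=\begin{pmatrix}N_\lambda&\lambda\\-\lambda^\dagger&c_\lambda\end{pmatrix}.
\end{equation}
This matrix is unitary. Hence
\begin{equation}\label{eq:X}
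X(p)=L(\lambda)\begin{pmatrix}B&0\\0&m_3\end{pmatrix}L(\rho)^\dagger
=\begin{pmatrix}N_\lambda BN_\rho+m_3\lambda\rho^\dagger&\ m_3c_\rho\lambda-N_\lambda B\rho\\
m_3c_\lambda\rho^\dagger-\lambda^\dagger BN_\rho&\ m_3c_\lambda c_\rho+\lambda^\dagger B\rho\end{pmatrix}
\end{equation}
has singular values exactly $m_1,m_2,m_3$.

Its left diagonalizing matrix is $U(p)=L(\lambda)(U_B\oplus1)$, where $U_B$ is a complex rotation by an angle $\theta$. From $(BB^\dagger)_{11}\ge m_2^2\sin^2\theta$ and $y^2\ge\Sigma-|P|$ we get
\begin{equation}\label{eq:theta}
m_2^2\sin^2\theta\le|f|^2+\frac{|P|^2}{\Sigma-|P|}.
\end{equation}
On the domains below $\theta$ is small. Taking the diagonal of $U_B$ positive then makes $U(p)$ continuous, with $\|U_B-1\|\le1.01\sin\theta$ and $\|L(\lambda)-1\|\le1.01|\lambda|$.

Identify $p$ with the off-diagonal matrix $\hat p$ that has $\hat p_{12}=f$, $\hat p_{21}=g$, third column $m_3\lambda$ and third row $m_3\rho^\dagger$. Let $R$ be the off-diagonal part of $X(p)-\hat p$. Since $\|N_\lambda-1\|=1-c_\lambda\le|\lambda|^2$, eq.~\eqref{eq:X} gives
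\begin{equation}\label{eq:R}
\begin{gathered}
|R_{12}|,\,|R_{21}|\le m_3|\lambda||\rho|+m_2(|\lambda|^2+|\rho|^2),\\
|R_{\bullet3}|\le m_2|\rho|+m_3|\lambda||\rho|^2,\qquad
|R_{3\bullet}|\le m_2|\lambda|+m_3|\rho||\lambda|^2 ,
\end{gathered}
\end{equation}
where $|R_{\bullet3}|$ and $|R_{3\bullet}|$ are the Euclidean norms of the third column and row. To give $X(p)$ a target off-diagonal part $F$, we use the update
\begin{equation}\label{eq:update}
\hat p\ \longmapsto\ F-R(p).
\end{equation}
At a fixed point the off-diagonal part of $X(p)$ equals $F$.

Measure any off-diagonal matrix by the four numbers
\begin{equation}
[F]=\big(|F_{12}|/m_2,\ |F_{21}|/m_2,\ |F_{\bullet3}|/m_3,\ |F_{3\bullet}|/m_3\big).
\end{equation}
Table~\ref{tab:domains} defines three compact convex domains by upper bounds on $[\hat p]$. Subtracting \eqref{eq:R} from these bounds, with the mass ratios \eqref{eq:A}, gives the third column. If $[F]$ obeys that column we call $F$ \emph{admissible}, and \eqref{eq:update} then stays inside the domain. The last column follows from \eqref{eq:theta}.

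\begin{table}[h]
\caption{Domains for the up-type quarks ($\mathcal P_u$) and the charged leptons ($\mathcal P_e$, $\mathcal P_e'$). All entries are upper bounds.}\label{tab:domains}
\begin{tabular}{|c|c|c|c|}
\hline
 & $[\hat p]$ & admissible $[F]$ & $\sin\theta$\\ \hline\hline
$\mathcal P_u$ & $(0.012,\ 0.10,\ 0.0002,\ 0.0002)$ & $(0.0119,\ 0.099,\ 0.00019,\ 0.00019)$ & $0.013$\\
$\mathcal P_e$ & $(0.050,\ 0.40,\ 0.009,\ 0.135)$ & $(0.007,\ 0.35,\ 0.0007,\ 0.134)$ & $0.060$\\
$\mathcal P_e'$ & $(0.019,\ 0.83,\ 0.012,\ 0.050)$ & $(0.0043,\ 0.815,\ 0.0089,\ 0.0492)$ & $0.044$\\ \hline
\end{tabular}
\end{table}

We always take $M_u=X(p_u)$ and $M_e=X(p_e)$, with rows labelled $(u,c,t)$ and $(e,\mu,\tau)$. Then $U_u=U(p_u)$ and $U_e=U(p_e)$ determine $H_d$ and $H_\nu$ in \eqref{eq:fit}. By \eqref{eq:A}, the first two rows of $VD_d$ have norms at most $0.0071\,m_b$ and $0.0533\,m_b$. On $\mathcal P_u$ the rotation $U_B$ mixes them by at most $0.013$, and $L$ adds at most $2.02\times10^{-4}m_b$ to each. Thus
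\begin{equation}\label{eq:rows}
\sqrt{(H_d)_{11}}\le0.008\,m_b,\qquad \sqrt{(H_d)_{22}}\le0.054\,m_b .
\end{equation}

\emph{Nearly triangular matrices.} Let $H=W\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,W^\dagger$, with $W$ unitary and $0\le m_1\le m_2\le m_3$. Its lower $2\times2$ minor equals $\sum_k|W_{1k}|^2\prod_{l\ne k}m_l^2$. Where this minor is positive, $H=CC^\dagger$ has an upper triangular Cholesky factor $C(H)$ that is continuous in $H$, even at $m_1=0$. The minor also equals $C_{22}^2C_{33}^2$, so
\begin{equation}\label{eq:C}
C_{33}=\sqrt{H_{33}},\qquad C_{13}=H_{13}/C_{33},\qquad C_{22}\ge m_2|W_{11}| .
\end{equation}
For $|\alpha|,|\beta|\le1$ define
\begin{equation}
Z=C\,\big(G(\alpha)\oplus1\big)\big(1\oplus G(\beta)\big),\qquad
G(\alpha)=\begin{pmatrix}\sqrt{1-|\alpha|^2}&-\alpha^*\\ \alpha&\sqrt{1-|\alpha|^2}\end{pmatrix}.
\end{equation}
Then $ZZ^\dagger=H$ and $|Z_{ij}|\le\sqrt{H_{ii}}$. Moreover,
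\begin{equation}\label{eq:Z}
Z_{21}=\alpha C_{22},\qquad Z_{32}=\beta C_{33},\qquad Z_{31}=0,\qquad
\Big||Z_{13}|-\sqrt{1-|\beta|^2}\,|C_{13}|\Big|\le|\beta|\sqrt{H_{11}} .
\end{equation}
So $Z_{21}$ and $Z_{32}$ can be prescribed, provided their moduli do not exceed $C_{22}$ and $C_{33}$. The phase of $Z_{13}$ can then be set by rephasing the third column.

\medskip
\textbf{Exact Fit with Twelve Higgs Pairs} -- We keep the brane positions of ref.~\cite{Letter}, $s_u=s_d=0$ and $s_\nu=s_e=6$, and take any $\kappa\ge125$, so that $q<0.066$. All four $h_f$ are equal, and we absorb them into the VEVs. Put $T_k=\sum_nq^{(k+12n)^2}=T_{12-k}$. Let $(M,M')$ be either $(M_u,M_\nu)$ or $(M_d,M_e)$.

For a cyclic triple $(i,j,l)$, the four VEVs $(w_0,w_1,w_2,w_3)=(v_{-4i},v_{9-4i},v_{6-4i},v_{3-4i})$ enter only six matrix elements:
\begin{equation}
\begin{aligned}
M_{ii}&=T_0w_0+T_3w_1+T_6w_2+T_3w_3, &\quad M'_{ii}&=T_6w_0+T_3w_1+T_0w_2+T_3w_3,\\
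M_{jl}&=T_4w_0+T_1w_1+T_2w_2+T_5w_3, & M'_{jl}&=T_2w_0+T_5w_1+T_4w_2+T_1w_3,\\
M_{lj}&=T_4w_0+T_5w_1+T_2w_2+T_1w_3, & M'_{lj}&=T_2w_0+T_1w_1+T_4w_2+T_5w_3 .
\end{aligned}
\end{equation}
The VEVs are recovered from
\begin{equation}\label{eq:invert}
\begin{aligned}
M_{ii}-M'_{ii}&=(T_0-T_6)(w_0-w_2),\\
M_{jl}-M_{lj}&=(T_1-T_5)(w_1-w_3),\\
M_{ii}+M'_{ii}&=(T_0+T_6)(w_0+w_2)+2T_3(w_1+w_3),\\
M_{jl}+M'_{jl}&=(T_2+T_4)(w_0+w_2)+(T_1+T_5)(w_1+w_3).
\end{aligned}
\end{equation}
This system is invertible, because $T_0>T_6$, $T_1>T_5$, and the last two equations have determinant larger than $q-3q^{13}>0$. The six elements therefore obey exactly two linear relations. They follow from $M'_{jl}-M_{lj}=M'_{lj}-M_{jl}=(T_2-T_4)(w_0-w_2)$. Hence a pair $(M,M')$ comes from twelve VEVs \emph{if and only if}
\begin{equation}\label{eq:sumrule}
M'_{jl}+\eta M'_{ii}=M_{lj}+\eta M_{ii}\quad\text{whenever }\{i,j,l\}=\{1,2,3\},
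\qquad \eta=\frac{T_2-T_4}{T_0-T_6}.
\end{equation}
For $\kappa\ge125$ we have $0<\eta<q^4<2\times10^{-5}$.

Given $(p_u,p_e)\in\mathcal P_u\times\mathcal P_e$, set
\begin{equation}
M_u=X(p_u),\qquad M_e=X(p_e),\qquad M_d=C(H_d),\qquad M_\nu=U_eUD_\nu .
\end{equation}
These matrices satisfy \eqref{eq:fit} and are continuous in $(p_u,p_e)$. The relations \eqref{eq:sumrule} say that the off-diagonal parts of $M_u$ and $M_e$ must equal
\begin{equation}
F^u_{jl}=(M_\nu)_{lj}+\eta\,(M_\nu-M_u)_{ii},\qquad
F^e_{jl}=(M_d)_{lj}+\eta\,(M_d-M_e)_{ii}.
\end{equation}
Every entry of $F^u$ is at most $\eta m_t+(1+\eta)\mmax\le2.11\times10^{-5}m_t$. In $F^e$, the $\eta$ terms are at most $6.8\times10^{-5}m_\tau$, because $m_b\le40\,m_\mu\le2.4\,m_\tau$. The rest of $F^e$ is lower triangular. By \eqref{eq:rows}, its $21$ and $31$ entries are at most $0.008\,m_b$, and its $32$ entry is at most $0.054\,m_b$. Therefore
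\begin{equation}
[F^u]\le(0.0106,\ 0.0106,\ 0.00003,\ 0.00003),\qquad
[F^e]\le(0.0014,\ 0.322,\ 0.0001,\ 0.132).
\end{equation}
Both targets are admissible. So \eqref{eq:update} maps $\mathcal P_u\times\mathcal P_e$ continuously into itself and has a fixed point. There \eqref{eq:sumrule} holds for both pairs, and \eqref{eq:invert} gives the VEVs. We have proved the following.

\begin{mdframed}
\textbf{Result I.} Let $n_H=12$, $(s_u,s_d,s_\nu,s_e)=(0,0,6,6)$ and $h_u=h_d=h_\nu=h_e$. For every $\kappa\ge125$ and all data obeying \eqref{eq:A}, there are VEVs for which the three-point matrices \eqref{eq:M} give an exact fit. The PMNS matrix is arbitrary, and so are the three neutrino masses, subject to $\mmax\le10^{-6}m_t$.
\end{mdframed}

The neutrinos are light because $v^u$ lies close to the three-dimensional kernel of the map $v^u\mapsto M_\nu$. Higgs directions that annihilate the neutrino Yukawa matrix were proposed for magnetized orbifolds with a seesaw in ref.~\cite{Hoshiya}. Here the alignment does not suppress the top coupling. For $\kappa$ near 125, eq.~\eqref{eq:invert} gives $|v^u|\simeq m_t$, whereas the VEVs of ref.~\cite{Letter} have $|v^u|\simeq13.6\,m_t$.

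Eq.~\eqref{eq:sumrule} also explains the spectrum found in that reference. If $M_\nu$ is forced to be diagonal, then $(M_\nu)_{ii}=(M_u)_{ii}+(M_u)_{lj}/\eta$. At their $\kappa=66$ we have $\eta=0.003152$, so their $|(M_u)_{23}|=0.04147\,m_t$ reproduces their largest neutrino entry, $13.16$. That spectrum is thus a consequence of the Hermitian and diagonal ansatz. By Result I, the model itself does not select it.

\medskip
\textbf{Exact Fit with Nine Higgs Pairs} -- Now $\gamma=3\chi$ with $\chi=\pm1$. The two signs describe a model and its dual, and we treat them together. Take
\begin{equation}\label{eq:s9}
(s_u,s_d,s_\nu,s_e)=\big(\tfrac14,\,-1,\,\tfrac54,\,0\big),\qquad h_u=h_d=h_e=1,\qquad 0.001\le q\le0.005 .
\end{equation}

\emph{The linear relations.} Consider two matrices $X,Y$ of the form \eqref{eq:M} with common VEVs, with shifts $-\sigma$ and $-\sigma-1$, and with prefactors $1$ and $h$. There are two such pairs:
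\begin{itemize}
\item $(X,Y)=(M_e,M_d)$, with $\sigma=0$ and $h=1$;
\item $(X,Y)=(M_u,M_\nu)$ with rows and columns in reverse order, with $\sigma=\frac14$ and $h=h_\nu$. The reversal sends $s\to-s$ and relabels the VEVs.
\end{itemize}
Split $X$ into cyclic diagonals $x^{(k)}_i=X_{i,i+k}$, so that
\begin{equation}\label{eq:diagonals}
X=\begin{pmatrix}x^{(0)}_1&x^{(1)}_1&x^{(2)}_1\\ x^{(2)}_2&x^{(0)}_2&x^{(1)}_2\\ x^{(1)}_3&x^{(2)}_3&x^{(0)}_3\end{pmatrix},
\end{equation}
and likewise for $Y$. Put $w^{(k)}_i=v_{k+3\chi i}$ and $(Sw)_i=w_{i+\chi}$. The vectors $w^{(0)},w^{(1)},w^{(2)}$ contain each VEV once, and \eqref{eq:M} reads
\begin{equation}
x^{(k)}=K_kw^{(k)},\qquad y^{(k)}=hK_{k-1}w^{(k)},\qquad K_k=\sum_{n\in\Z}q^{(k+3n-\sigma)^2}S^n .
\end{equation}
We have $K_2=S^{-1}K_{-1}$. For $k=0,\pm1$ write $K_k=q^{(k-\sigma)^2}(1+e_k)$. In the operator norm induced by the maximum norm, $\|e_{-1}\|\le1.01q^{3/2}$ and $\|e_0\|,\|e_1\|\le1.01q^3$. So the $K_k$ are invertible and the VEVs can be eliminated. With $\xi=hq^{1+2\sigma}$, a pair $(X,Y)$ comes from nine VEVs \emph{if and only if}
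\begin{align}
y^{(0)}&=\xi z,\qquad z\equiv(1+E_0)\,x^{(0)},\label{eq:rel0}\\
x^{(1)}&=\frac{q^2}{\xi}(1+E_1)\,y^{(1)},\qquad
x^{(2)}=\frac{q^{1+6\sigma}}{\xi}\,S^{-1}(1+E_2)\,y^{(2)} .\label{eq:rel12}
\end{align}
Here $1+E_0=(1+e_{-1})(1+e_0)^{-1}$, $1+E_1=(1+e_1)(1+e_0)^{-1}$ and $1+E_2=(1+e_{-1})(1+e_1)^{-1}$. These are continuous in $q$ and obey $\|E_k\|<4\times10^{-4}$. In the down-type pair $\xi=q$. In the up-type pair $\xi=\xi_\nu\equiv h_\nu q^{3/2}$.

\emph{The map.} Assign the lepton indices $i=1,2,3$ to $(\tau,e,\mu)$. In the down-type pair, $X$ is then $X(p_e)$ with rows and columns in the order $(\tau,e,\mu)$, and $H=H_d$. In the up-type pair, $X$ is $X(p_u)$ in the order $(t,c,u)$, and $H$ is $H_\nu$ in the order $(\mu,e,\tau)$. Our unknowns range over
\begin{equation}\label{eq:domain9}
(p_u,\,p_e,\,q,\,\xi_\nu)\in\mathcal P_u\times\mathcal P_e'\times[0.001,\,0.005]\times
\Big[\frac{\mmax}{7m_t},\ \frac{1.01\,\mmax}{m_t}\Big].
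\end{equation}
In each pair, build $Z$ from $H$ with $Z_{21}=\xi z_2$, $Z_{32}=\xi z_3$ and $Z_{13}/z_1>0$. Let $Y$ be $Z$ with its columns in the order $(3,1,2)$. Then $YY^\dagger=H$ and
\begin{equation}
y^{(0)}=(Z_{13},Z_{21},Z_{32}),\qquad y^{(1)}=(Z_{11},Z_{22},Z_{33}),\qquad y^{(2)}=(Z_{12},Z_{23},0).
\end{equation}
Update $\xi\mapsto Z_{13}/z_1$. Update $p$ by \eqref{eq:update}, with the right-hand sides of \eqref{eq:rel12} as the target $F$. We denote those right-hand sides by $\tilde x^{(1)}$ and $\tilde x^{(2)}$. A fixed point satisfies \eqref{eq:fit}, \eqref{eq:rel0} and \eqref{eq:rel12}. It remains to check that $Z$ exists with $Z_{13}\ne0$, which makes the map continuous, and that the map preserves \eqref{eq:domain9}.

\emph{The down-type pair.} Put $V'=U_uV$. From \eqref{eq:A} and the bounds on $\mathcal P_u$,
\begin{equation}
0.00217\le|V'_{13}|\le0.00533,\qquad |V'_{23}|\le0.0483,\qquad |V'_{11}|\ge0.95 .
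\end{equation}
Thus $1-|V'_{33}|^2\le0.0486^2$, and the two light quarks contribute at most $0.0486\,m_s^2\le2.6\times10^{-5}m_b^2$ to $H_{13}$. Eq.~\eqref{eq:C} gives
\begin{equation}
C_{33}\ge0.9988\,m_b,\qquad C_{22}\ge0.014\,m_b,\qquad 0.00214\le|C_{13}|/m_b\le0.00537 .
\end{equation}
On $\mathcal P_e'$, eq.~\eqref{eq:X} gives $0.998\le|z_1|/m_\tau\le1.001$ and $|z_2|,|z_3|\le0.061\,m_\tau$. By \eqref{eq:A} and \eqref{eq:B}, $0.5\le m_b/m_\tau\le0.9$. The prescribed entries $Z_{21},Z_{32}$ are therefore at most $6.1\times10^{-4}m_b$. So $Z$ exists, with $|\beta|\le6.2\times10^{-4}$. By \eqref{eq:Z} and \eqref{eq:rows}, $0.0021\le|Z_{13}|/m_b\le0.0054$. The new value of $q$ obeys
\begin{equation}
0.00104\le Z_{13}/z_1\le0.0049 ,
\end{equation}
as required.

The vector $S^{-1}y^{(2)}$ equals $(0,Z_{12},Z_{23})$ for $\chi=1$ and $(Z_{23},0,Z_{12})$ for $\chi=-1$. In both cases \eqref{eq:rows} gives, entry by entry,
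\begin{equation}
|\tilde x^{(1)}|\le(4.2\times10^{-5},\ 2.72\times10^{-4},\ 0.00501)\,m_b,\qquad
|\tilde x^{(2)}|\le(0.05403,\ 0.00803,\ 0.05403)\,m_b .
\end{equation}
In \eqref{eq:diagonals} the heaviest fermion has the row $(x^{(1)}_1,x^{(2)}_1)$ and the column $(x^{(2)}_2,x^{(1)}_3)$. For the order $(\tau,e,\mu)$ we have $F_{12}=\tilde x^{(1)}_2$ and $F_{21}=\tilde x^{(2)}_3$. Using $m_b\le15\,m_\mu\le0.9\,m_\tau$,
\begin{equation}
[F^e]\le(0.0041,\ 0.811,\ 0.0086,\ 0.0487),
\end{equation}
which is admissible for $\mathcal P_e'$.

\emph{The up-type pair.} On $\mathcal P_e'$ we have $\|U_e-1\|\le0.06$. By \eqref{eq:N}, every entry in the $\mu$ row of $U_eU$ has modulus at least $0.14$. The matrix $UD_\nu^2U^\dagger$ lies within $\Delta/2$ of a multiple of the identity, so conjugation by $U_e$ changes its entries by at most $0.06\,\Delta$. Hence $|H_{13}|\ge0.38\,\Delta\ge0.19\,\mmax^2$. Since $|C_{13}|,C_{33}\le\mmax$, eq.~\eqref{eq:C} gives
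\begin{equation}
|C_{13}|\ge0.19\,\mmax,\qquad C_{33}\ge0.19\,\mmax,\qquad C_{22}\ge0.14\,\mmid\ge0.022\,\mmax .
\end{equation}
On $\mathcal P_u$, eq.~\eqref{eq:X} gives $0.9995\le|z_1|/m_t\le1.0005$ and $|z_2|,|z_3|\le0.0085\,m_t$. The prescribed entries are at most $0.0086\,\mmax$. So $Z$ exists, with $|\beta|\le0.0453$. By \eqref{eq:Z}, $0.144\le|Z_{13}|/\mmax\le1$. The new value of $\xi_\nu$ therefore lies between $0.1439\,\mmax/m_t$ and $1.001\,\mmax/m_t$, as required.

The entries of $Z$ are at most $\mmax$, and $\mmax/\xi_\nu\le7m_t$. So the entries of $\tilde x^{(1)}$ are at most $7.003\,q^2m_t\le1.76\times10^{-4}m_t$. Those of $\tilde x^{(2)}$ are at most $7.003\,q^{5/2}m_t\le1.24\times10^{-5}m_t$. For the order $(t,c,u)$ we have $F_{12}=\tilde x^{(2)}_3$ and $F_{21}=\tilde x^{(1)}_2$. Thus
\begin{equation}
[F^u]\le(0.0062,\ 0.088,\ 0.00018,\ 0.00018),
\end{equation}
which is admissible for $\mathcal P_u$.

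The map therefore preserves \eqref{eq:domain9} and has a fixed point. The VEVs there are $w^{(k)}=K_k^{-1}x^{(k)}$, and $\kappa=(81/\pi)\ln(1/q)$. We have proved the following.

\begin{mdframed}
\textbf{Result II.} Let $n_H=9$, $(s_u,s_d,s_\nu,s_e)=(\frac14,-1,\frac54,0)$ and $h_u=h_d=h_e$. For all data obeying \eqref{eq:N}, \eqref{eq:A} and \eqref{eq:B}, there are VEVs, a modulus $136<\kappa<179$ and a normalization $h_\nu$ for which the three-point matrices \eqref{eq:M} give an exact fit. This covers the windows \eqref{eq:osc} for both orderings, every leptonic CP phase and $0\le\mmin\le48$~meV.
\end{mdframed}

In this solution the tau mass and $V_{ub}$ come from the same VEV, which fixes the torus area through $q\approx|V_{ub}|\,m_b/m_\tau$. The up-type Higgs direction is dominated by the VEV that gives the top its mass. The top coupling is reduced only by the factor $q^{1/16}>0.64$.

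The required normalization is $h_\nu/h_u=\xi_\nu q^{-3/2}<1$. In the toroidal formula \cite{Cremades} it can come from the second torus, which contributes $\vartheta[\delta,\phi]=\sum_ne^{-\pi\kappa^{(2)}(n+\delta)^2+2\pi i(n+\delta)\phi}$. Take $\kappa^{(2)}=1$ and $(\delta,\phi)=(t,0)$, $(\frac12,0)$, $(t-\frac12,\frac12)$, $(0,\frac12)$ for $u,d,\nu,e$, which respects the splitting constraint. Poisson summation gives $h_d=h_e$. The ratio $|h_\nu/h_u|$ runs continuously from $0$ at $t=0$ to $1$ at $t=\frac12$, and $h_u/h_d$ can be absorbed into the VEVs. This treats displacements on different tori as independent. We have not shown that they are simultaneously flat on the orbifold, and Result II does not rely on it.

\medskip
\textbf{Conclusion} -- Three-point couplings suffice for all SM fermion masses and mixings in this landscape. With twelve Higgs pairs they also accommodate the absolute neutrino scale, with a single normalization for all fermions. With the free neutrino normalization of ref.~\cite{Letter}, nine pairs are enough at the unification scale. The fits are exact throughout the stated ranges. In particular, they include NO spectra with $\mmin\to0$ and $\sum m_i\simeq59$~meV, which satisfy both the swampland and the DESI bounds.

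These are existence results, and they do not predict the neutrino spectrum. As in the earlier fits, we have not stabilized the moduli or derived the light Higgs direction from a $\mu$-matrix, and we have assumed that Majorana masses are absent. In Result I that direction must be aligned to about $\mmax/m_t\sim10^{-13}$, and we have no symmetry that enforces this. It remains open whether six Higgs pairs admit an exact fit with Dirac neutrinos, and whether nine do so without a separate $h_\nu$.

\end{document}
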